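# Pointer Trees and Subgraph Isomorphism in Sparse Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Subgraph Isomorphism, with a pattern of size $k$ and a host on $n$ vertices, can be solved in single-exponential time $2^{O(k)}n^{O(1)}$ when the host is planar (Dorn, STACS '10) or has bounded genus (Bonsma, STACS '12). We determine how far such algorithms extend, for the colored version of the problem and all host classes that are closed under subgraphs.

The answer depends only on trees. We introduce pointer trees, whose traces generalize vertex neighborhoods. A class admits a single-exponential algorithm if and only if its pointer trees of size $s$ and breadth $N$ have $2^{O(s)}N^{O(1)}$ traces. The same statement holds for faster growing functions of $k$. The lower bound assumes a non-uniform form of FPT $\ne$ W[1], and is unconditional for monotone circuits. The algorithm is deterministic and uses polynomial space. It also solves the uncolored problem in single-exponential time on graphs that exclude a topological minor, which answers a question of Carbonnel (2026).

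## 1 Introduction

Searching a large *host graph* $G$ for a copy of a small *pattern graph* $P$ is known as Subgraph Isomorphism. In *Colored Subgraph Isomorphism*, also called the partitioned version, every vertex of $G$ is colored with a vertex of $P$, and the copy has to respect these colors. This is the version for which complexity classifications are usually stated [21]. Throughout, $n=|V(G)|$ and $k=|V(P)|+|E(P)|$. On subgraph-closed classes of bounded average degree, which include all concrete classes named below, one may equally well take $k=|V(P)|$.

Eppstein [16] solved Subgraph Isomorphism on planar graphs in time $2^{O(k\log k)}n$. Dorn [12] improved this to $2^{O(k)}n$, and Bonsma [7] obtained the same bound on every fixed surface. Later work gave subexponential algorithms for planar and minor-free hosts [5, 18, 22, 23]. With polynomial space, time $2^{O(k\log k)}n^{O(1)}$ was achieved for excluded minors [26] and excluded topological minors [11]. Carbonnel [10] recently gave a single-exponential algorithm for homomorphism problems on the latter classes. He asked whether Subgraph Isomorphism can also be solved there in single-exponential time and polynomial space.

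The limit of fixed parameter tractability is well understood: among subgraph-closed classes it is given by nowhere denseness [9, 14, 24]. That criterion says nothing about the dependence on $k$. It does not tell which classes behave like graphs on surfaces, or what the right running time is on the others.

In this paper we answer both questions for the colored problem. A *pointer tree* is a family of copies of a rooted tree, in which the image of a node determines the images of its children. A *trace* is the tuple of leaves of one copy, and the *breadth* bounds the number of possible images of one leaf. Let $g(k)/k$ be nondecreasing. *We show that Colored Subgraph Isomorphism on a subgraph-closed class can be solved in time $2^{g(O(k))}n^{O(1)}$ if and only if pointer trees of size $s$ and breadth $N$ in this class have $2^{g(O(s))}N^{O(1)}$ traces* (Theorem 18). For stars, counting traces amounts to counting neighborhoods in a given set, a standard tool for sparse graphs [15]. The theorem says that the same count for trees determines the complexity for all patterns.

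The lower bound assumes that the circuit size exponent of $m$-Clique is unbounded in $m$. It does not use the Exponential Time Hypothesis, which has been reported false [25]. For monotone circuits the characterization needs no assumption.

For the uncolored problem we obtain time $2^{O(k)}n^{O(1)}$ and polynomial space on classes that exclude a topological minor, have polynomial expansion, or have bounded sparse twin-width. The last family includes the classes of bounded stack or queue number. On the other hand, some classes of exponential expansion fail the criterion.

**New techniques and overview of the paper** Our algorithm decomposes the pattern in a way that depends on the unknown solution. In the single-exponential case, we show that every solution has a suitable separator whose image can be written down in $O(k+\log n)$ bits. The algorithm tries all bit strings.

Section 3 provides local separators in the host. These are quantitative variants of known ideas: separators from excluded shallow minors [8, 28], ball growing [3], local separators [27] and projection closures [13]. In Section 4 we turn the bound on traces into short descriptions of cuts. This uses a random threshold in the manner of Baker [4], and a selection argument that resembles tree codes [30]. Section 5 constructs balanced separators. The main difficulty in these two sections is that there are $\log k$ scales, while each pattern vertex may contribute only a constant number of bits in total. The algorithm is assembled in Section 6, and the lower bound is proved in Section 7. Section 8 treats the uncolored problem and concrete classes.

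## 2 Preliminaries

Logarithms are binary unless a base is shown. An *$r$-ball* is the set of vertices at distance at most $r$ from some vertex, its center. By $\omega_r(G)$ we denote the largest number of disjoint, pairwise adjacent connected subgraphs of $G$ of radius at most $r$. These subgraphs are called *branch sets*. In a rooted tree $T$, the *leaves* are the nodes without children, the other nodes are *inner*, and $T_u$ is the subtree formed by $u$ and its descendants.

**Definition 1** *A* pointer tree *in $G$ consists of a rooted tree $T$, pairwise disjoint sets $W_u\subseteq V(G)$ for $u\in V(T)$, and, for every node $u$ with parent $p$, a map $f_u:W_p\to W_u$ that sends each vertex to one of its neighbors. Starting at a vertex in the set of the root and following these maps gives a copy of $T$. The tuple of its leaves is a* trace. *The* size *is $|V(T)|$, and the* breadth *is the maximum of $|W_u|$ over the leaves $u$.*

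In a *loose* pointer tree the sets $W_u$ may intersect, and $f_u$ may also send a vertex to itself.

**Lemma 2** *Let $d,r,N\ge1$ be integers with $\omega_r(G)\ge(d+1)N^d$. Then $G$ contains a pointer tree with $d$ leaves, size at most $4dr$, breadth at most $N$, and at least $N^d/(4d+4)^{4dr}$ traces.*

*Proof:* Choose distinct branch sets $A_{i,j}$ for $i\le d$, $j\le N$, and $B_z$ for $z\in\{1,\dots,N\}^d$. Fix a BFS tree of depth at most $r$ in each. For every $z$ and $i$, walk from the center of $B_z$ down its tree, across an edge to $A_{i,z_i}$, and up to the center of that set. For fixed $z$ these $d$ paths form a rooted tree on at most $4dr$ vertices. Label a vertex with $i$ if it lies in $A_{i,z_i}$, and with $0$ otherwise.

There are at most $(4d+4)^{4dr}$ types of labeled trees. The trees of the most frequent type form a pointer tree: a vertex of $B_z$ occurs in only one of them, and the position and successor of a vertex of $A_{i,j}$ are determined by $i$ and the BFS tree. Different $z$ give different traces. □

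**Standing assumptions** In Sections 3 to 6, every $p\in V(P)$ has a set $X_p\subseteq V(G)$. We look for a homomorphism from $P$ to $G$ that maps each $p$ into $X_p$. In the colored problem the $X_p$ are the color classes. We assume that $|V(P)|\le n$, and that a constant $c\ge1$ and an integer $16\le b\le n+16$ are given, such that $n\le b^k$ and:

- **(A1)** $\omega_r(G)\le b^{cr}$ for all $r\ge1$.
- **(A2)** Every loose pointer tree on a subtree of $P$, with $W_p\subseteq X_p$, size $s$ and breadth $N$, has at most $b^sN^c$ traces.

In those sections, hidden constants depend only on $c$.

**Split instances** Replace every vertex $p$ of $P$ by a path on $\max(1,\deg p)$ nodes, called a *strand*, and attach each edge at $p$ to its own node. The resulting graph $Q$ has maximum degree at most 3 and at most $2k$ nodes. A node $u$ on the strand of $p$ has the *class* $V_u=\{u\}\times X_p$.

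The graph $\Gamma$ has the union of the classes as its vertex set. For $uu'\in E(Q)$, it joins $(u,v)$ to $(u',v')$ if $v=v'$ when $uu'$ lies on a strand, and if $vv'\in E(G)$ otherwise. We write $\pi(u,v)=v$. An *embedding* of a subgraph of $Q$ maps each node $u$ into $V_u$ and preserves edges. A *solution* is an embedding $x$ of $Q$. Solutions correspond to the desired homomorphisms. The *trace* of an embedding of a rooted tree is its restriction to the leaves.

To *restrict* to a node set $B$, delete the other nodes and their classes, and join consecutive remaining nodes of each strand by strand edges. Degrees remain at most 3, and solutions restrict to solutions. From now on $(Q,\Gamma)$ denotes any instance obtained in this way. A subtree of $Q$ is *proper* if it meets every strand in a subpath or not at all.

**Proposition 3** *A pointer tree in $\Gamma$ on a proper subtree $T$ of $Q$, with $W_u\subseteq V_u$ and breadth $N$, has at most $b^{|V(T)|}N^c$ traces.*

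*Proof:* Contract the strand edges of $T$ and apply $\pi$. This gives a loose pointer tree on a subtree of $P$. Delete everything below a contracted node that contains a leaf of $T$; the deleted images are determined by the image of that node. Now apply (A2). □

The *width* of $S\subseteq V(\Gamma)$ is $\|S\|=\max_u|S\cap V_u|$. Let $\Gamma_u^r$ be the subgraph induced by the classes of the $2^{O(r)}$ nodes within distance $r$ of $u$. It contains every walk of length at most $r$ that starts in $V_u$.

**Descriptions** Fix a solution $x$. A node set $Y$ can be *revealed at cost $t$* if a fixed decoding algorithm computes $Y$ and $x|_Y$ from some string of $t$ digits in base $b$. The decoder knows the instance and the parameters of the statement in question, but not $x$. It runs in time $b^{O(t)}n^{O(1)}$ and polynomial space. Finding the string is not required to be efficient. All costs below are $O(k)$.

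## 3 Hubs and portals

We first show that deleting few vertices, called *hubs*, spreads out any given set.

**Lemma 4** *Let $G$ be a graph with $\omega_{2r}(G)<q$, where $r\ge1$ and $q\ge3$. Given $D\subseteq V(G)$ and $\lambda\ge1$, one can compute in polynomial time a set $H$ with $|H|\le60r^2q^8\lambda^2$ such that every $r$-ball of $G-H$ contains at most $|D|/\lambda$ vertices of $D$.*

*Proof:* Let $h=20rq^8\lambda^2$. If $|D|\le h$, take $H=D$. Otherwise we choose paths greedily, and call a vertex *saturated* once it lies on at least $|D|^2/h$ of them. As long as possible, take an unordered pair from $D$ that has no path yet, and give it a path of length at most $2r$ that avoids saturated vertices. Let $H$ be the final set of saturated vertices. Then $|H|\le3rh$, and every vertex lies on at most $2|D|^2/h$ paths.

Suppose that an $r$-ball of $G-H$ contains a set $D'\subseteq D$ with $|D'|>|D|/\lambda$. Every pair from $D'$ has received a path. Sample $q^2$ vertices independently and uniformly from $D'$. Two given samples coincide with probability at most $\lambda/h$. For two disjoint pairs of samples, the two paths meet with probability at most
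$$(2r+1)\cdot\frac{4|D|^2}{h|D'|^2}\le\frac{12r\lambda^2}{h}.$$
By the union bound there are $q^2$ distinct vertices such that disjoint pairs of them have disjoint paths.

Name some of these vertices $y_1,\dots,y_q$ and $z_{\{i,j\}}$ for $i\ne j$. Let $R_{ij}$ be the path from $y_i$ to $z_{\{i,j\}}$. Among the paths starting at other vertices $y_{i'}$, it can only meet $R_{ji}$. In particular it avoids $y_j$, since $q\ge3$. For $i<j$, stop $R_{ji}$ just before it first meets $R_{ij}$. The sets $\bigcup_jR_{ij}$ now show that $\omega_{2r}(G)\ge q$, a contradiction. □

**Corollary 5** *There is a constant $a\ge1$ such that the following can be computed in polynomial time, for $r,\lambda\ge1$ and $\mu\ge2$.*

1. *For $S\subseteq V(\Gamma)$: a set $H$ with $\|H\|\le(\lambda b^r)^a$ such that every $r$-ball of $\Gamma-H$ contains at most $\|S\|/\lambda$ vertices of $S$.*
2. *For a subgraph $\Gamma'$ of $\Gamma$ that meets $p$ classes, and a nonempty $D\subseteq V(\Gamma')$: a set $H$ with $|H|\le(p\lambda b^R)^a$, where $R=2r(\lceil\log_\mu|D|\rceil+1)$, and between one and $3\lambda\mu$ subsets of $D$, called* clusters. *Each cluster has size at most $|D|/\lambda$, and the intersection of $D$ with any $r$-ball of $\Gamma'-H$ lies in one cluster.*

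*Proof:* Let $\Gamma'$ meet $p$ classes. Apply Lemma 4 to $\pi(D)$ with $p\lambda$ in place of $\lambda$, and take the preimage in $\Gamma'$. By (A1), this gives $(p\lambda b^r)^{O(1)}$ hubs that leave at most $|D|/\lambda$ vertices of $D$ in each $r$-ball. For the first statement, do this in every $\Gamma_u^r$, with $D=S\cap V(\Gamma_u^r)$ and with $\lambda$ multiplied by $2^{O(r)}$, and take the union.

For the second statement, take hubs for radius $R$, and declare the vertices of $D\setminus H$ open. While an open vertex exists, consider the balls around it in $\Gamma'-H$. Let $\varrho\ge0$ be the least multiple of $2r$ such that the $(\varrho+2r)$-ball has at most $\mu$ times as many open vertices as the $\varrho$-ball. Then $\varrho+2r\le R$. Make the open vertices of the larger ball a cluster, and close those of the smaller ball.

The cluster sizes sum to at most $\mu|D|$. The part of $D$ in an $r$-ball lies in the cluster that was created when its first vertex was closed. Finally, merge pairs of clusters of size at most $|D|/(2\lambda)$ as long as possible. If no cluster was created, use one empty cluster. □

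Put $\gamma=1/(8a)$. For an integer $t\ge1$ that will be clear from the context, define the nondecreasing function
$$\theta(r)=r\log(4t/r)\quad(1\le r\le t),\qquad\theta(r)=2t\quad(r>t).$$

**Lemma 6** *There is a constant $a_1\ge1$ with the following property. Given $S\subseteq V(\Gamma)$, $r\ge1$ and $m\ge b^{a_1r}$, one can compute in polynomial time, for all $u$ and $v\in V_u$, a set $F(v)\subseteq V(\Gamma_u^r)$ of at most $m$* portals *that meets every walk of length at most $r$ from $v$ to $S$. If $r\le t$ and $1\le\|S\|\le b^{3t}$, then:*

1. *the vertices of one class have at most $b^{O(\theta(r))}\|S\|$ different portal sets;*
2. *the set of all portals outside $S$ has width at most $b^{O(\theta(r))}\|S\|/\sqrt m$.*

*If $S$ is empty, so are all portal sets.*

*Proof:* Fix $u$ and work in $\Gamma_u^r$, which meets $p=2^{O(r)}$ classes. Let $|D|\le N$, where $N>m$. Apply Corollary 5(2) with $\lambda=2N^\gamma$ and $\mu=b^{2r/\gamma}$. Then $R\le\gamma\log_bN+4r$, so for large $a_1$,
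$$|H|\le(2pN^{2\gamma}b^{4r})^a\le N^{1/2}.$$
Call the union of $H$ with a cluster a *child* of $D$. There are at most $6\mu N^\gamma$ children, each of size at most $N^{1-\gamma}$. For every $v$, some child meets all walks of length at most $r$ from $v$ to $D$. The empty set is its own only child.

Start with $S\cap V(\Gamma_u^r)$ and $N_0=p\|S\|$. Iterate with $N_{i+1}=N_i^{1-\gamma}$ until $N_i\le m$. Following suitable children gives $F(v)$. There are $O(\log(4t/r))$ generations, and generation $i$ has at most $(6\mu)^iN_0/N_i$ sets. This proves the first bound. Each set with $N_i>m$ introduces at most $N_i^{1/2}$ hubs. Summing over these sets, and over the $2^{O(r)}$ nodes $u$ that affect a class, gives the second bound. □

A vertex $v$ *$r$-reaches* $y\in U$ if some walk of length at most $r$ from $v$ to $y$ meets $U$ only in its last vertex. We call $U$ *closed* if, for $1\le r\le t$, every vertex $r$-reaches at most $b^{a_2\theta(r)}$ vertices of $U$. Here $a_2$ is a sufficiently large constant.

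**Lemma 7** *Every set $U$ with $\|U\|\le b^{3t}$ has a closed superset of width at most $2\|U\|$, computable in polynomial time.*

*Proof:* Let $U^0=U$. Apply Lemma 6 to $U^i$ for every $r\le t$. Choose $m=b^{O(\theta(r))}$ large enough that the portals outside $U^i$ have width at most $2^{-r-1}\|U^i\|$. Let $U^{i+1}$ consist of all these portals. Widths halve in every step, so there are $O(t\log b)$ steps. Take the union of the sets $U^i$.

This union contains all portals. So if $v$ $r$-reaches a vertex of $U^i$ with respect to the union, that vertex is itself a portal of $v$ for $U^i$. Finally, $t\log b\le b^{O(\theta(r))}$. □

## 4 Short descriptions of cuts

In this section we show that any node set $Z$ can be cheaply separated from the nodes mapped into a set of small width. The cost does not depend on where $Z$ is mapped.

**Theorem 8** *Let $\|S\|\le b^t$. In time $b^{O(t)}n^{O(1)}$ and polynomial space, one can compute a set $\overline S\supseteq S$ of width at most $b^{2t}$ with the following property. For every solution $x$ and node set $Z$, some $Y\subseteq x^{-1}(\overline S)$ can be revealed at cost $O(|V(Q)|+t|Z|)$, such that every walk from $Z$ to $x^{-1}(S)$ visits a strand that meets $Y$.*

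We call this *sealing $Z$ against $S$*. The first step is to extend Proposition 3 to families in which a node determines its descendants only up to a few choices. A *twig* of a rooted tree is the union of the paths from some node down to a nonempty set of leaves. The weight of a tree is the sum of its node weights.

**Lemma 9** *Let $T$ be a proper rooted subtree of $Q$ with node weights $w\ge1$. Let $\Gamma'$ be a subgraph of $\Gamma$ with at most $N$ vertices in the class of each leaf. Suppose that for every twig $T'$, the embeddings of $T'$ in $\Gamma'$ with a given root image have at most $b^{w(T')}$ traces. Then all embeddings of $T$ in $\Gamma'$ together have at most $b^{4w(T)}N^c$ traces.*

*Proof:* For every node $u$ and every possible trace $y$ of $T_u$, *accept* the pair $(u,y)$ independently with probability $(32b)^{-w(u)}$. We build a pointer tree from the leaves upwards. For a leaf $u$, the set $W_u$ consists of its accepted vertices in $\Gamma'$. For an inner node $u$, a vertex enters $W_u$ if it has a neighbor in $W_{u'}$ for each child $u'$, such that the resulting trace is accepted at $u$. It then points to one such choice of neighbors.

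Fix an embedding $x$ with trace $y$. With probability $(32b)^{-w(T)}$, all pairs $(u,y|_{T_u})$ are accepted. A *rival* at $u$ is a trace $y'\ne y|_{T_u}$ of an embedding of $T_u$ with root image $x(u)$. Let $T'$ be the twig from $u$ to the leaves on which $y'$ and $y$ differ. The rival *succeeds* if $(u',y'|_{T_{u'}})$ is accepted for all $u'\in V(T')$. None of these pairs is a pair belonging to $y$.

At most $b^{w(T')}$ rivals have the twig $T'$, and each succeeds with probability $(32b)^{-w(T')}$. At most $8^i$ twigs with root $u$ have $i$ nodes. So some rival at $u$ succeeds with probability at most $\sum_{i\ge1}4^{-i}=1/3$. By Harris' inequality, decreasing events are positively correlated. Hence with probability at least $(2/3)^{|V(T)|}$, no rival succeeds anywhere.

Suppose that all pairs of $y$ are accepted and no rival succeeds. By induction from the leaves, $x(u)\in W_u$, and its pointers give the trace $y|_{T_u}$. Thus $y$ is a trace of the pointer tree with probability at least $(48b)^{-w(T)}\ge b^{-3w(T)}$. Taking expectations and applying Proposition 3 proves the lemma. □

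Next we construct a chain of sets $U_i$ that makes the hypothesis of Lemma 9 true. Let $d_j=\lfloor t/2^{2^j}\rfloor$, and let $J$ be the first index with $d_J=0$. A *ranked tree* is a proper rooted subtree of $Q$ with at least two nodes, in which each node has a rank in $\{0,\dots,J\}$. Ranks do not decrease away from the root, and a leaf has the rank of its parent. A *$\tau$-embedding* maps the leaves into $U_\tau$, and each inner node of rank $j$ outside $U_{\tau+d_j}$. For a large integer constant $A$, put
$$w_j(u)=\prod_{i=j}^{\operatorname{rank}(u)}(A\cdot4^i),$$
where an empty product is 1.

**Lemma 10** *Let $\|S\|\le b^t$. In time $b^{O(t)}n^{O(1)}$ and polynomial space, one can compute sets $S=U_0\subseteq\dots\subseteq U_{2t}$ with $\|U_i\|\le b^{t+i}$, such that the following holds for $1\le\tau\le t$ and all $j$.*

$(*_j)$ *If all ranks in $T$ are at least $j$, then the $\tau$-embeddings of $T$ with a given root image have at most $b^{w_j(T)}$ traces.*

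*Proof:* We may assume that $S\ne\emptyset$. For $j<J$ we will define a set $I_{\tau,j}$ of width at most $b^{d_j/2}\|U_\tau\|$, using only sets $U_i$ with $i<\tau+d_j$. We obtain $U_i$ by applying Lemma 7 to the union of $U_{i-1}$ and all $I_{\tau,j}$ with $\tau+d_j=i$. The positive $d_j$ are distinct and $b\ge16$, so
$$\|U_i\|\le2b^{t+i}\Big(b^{-1}+\sum_{d\ge1}b^{-d/2}\Big)\le b^{t+i}.$$

Fix $\tau$. We define $I_{\tau,j}$ and prove $(*_j)$ by downward induction, starting from the vacuous statement $(*_{J+1})$. Write $w=w_{j+1}$, and call the inner nodes of rank $j$ *upper*. By $(*_{j+1})$, only trees with an upper root need to be considered. Let $\rho=\varepsilon d_j/2^j$ for a small constant $\varepsilon>0$, and call $T$ *light* if $w(T)\le\rho$. No hidden constant below depends on $A$.

**Light trees** Let $T$ be light and $r=w(T)$. Take portals for $U_\tau$ with radius $r$ and $m=b^{a_1r}$. Consider a portal set $F$ of a vertex in the class of the root. Let $\Lambda_F$ consist of $F$ and all leaf images of $\tau$-embeddings of trees $T_u$, where $u$ is an inner node that is not upper and is mapped into $F$. By $(*_{j+1})$, we have $|\Lambda_F|\le b^{O(r)}$.

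Consider the embeddings of $T$ that have their leaves in $\Lambda_F$ and satisfy the conditions for a $\tau$-embedding at all nodes except possibly the upper ones. Choose a maximal family of these, with distinct traces and pairwise disjoint images of the upper nodes. In the union of this family, the image of an upper node determines the images of its children. Together with $(*_{j+1})$, this gives the hypothesis of Lemma 9. So the family has $b^{O(r)}$ members.

For all $T$ and $F$, put $F$ and the images of the upper nodes in this family into $I_{\tau,j}$. A node of rank $j+i$ has weight at least $2^i$, so only $2^{O(\rho)}$ light trees affect a given class. If light trees exist, Lemma 6 gives
$$\|I_{\tau,j}\|\le b^{O(\theta(\rho))}\|U_\tau\|,\qquad\theta(\rho)=O(\varepsilon\log(1/\varepsilon))\,d_j.$$
For small $\varepsilon$ this is the promised width. For $j=J$ there are no light trees.

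Now take a $\tau$-embedding of $T$ with root image $v$. Its upper nodes avoid $I_{\tau,j}$. Every path from the root to a leaf meets $F(v)$, and does so at a node that is not upper. Hence all leaves lie in $\Lambda_{F(v)}$. By maximality, the trace occurs in the family chosen for $F(v)$. So a light tree has $b^{O(w(T))}$ traces for each root image.

**Other trees** Every edge from an upper node to a child forms an *atom*. If the child is not upper, the atom includes its entire subtree. The weight of an atom is the weight of its nodes other than the top one. The atoms are the edges of a tree of maximum degree 3, and a *piece* is a connected set of atoms.

Every piece has an atom whose removal leaves at most two pieces, each with at most $2/3$ of the weight. (Otherwise orient every atom towards its heavy side. A sink then has at most three branches, each with less than $1/3$ of the weight.) Split $T$ recursively into this atom and the remaining pieces. Stop at single atoms and at pieces of weight at most $\rho-1$.

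Fix the root image $v$. We specify a trace by giving each piece of weight $r$ a list $\Lambda\subseteq U_\tau$, of width $b^{O(\theta(r))}$, that contains the images of its leaves.

- If $r>t$, we use $U_\tau$.
- For the whole tree with $r\le t$, we use the vertices that $v$ $r$-reaches. There are few enough of them, since $U_\tau$ is closed.
- For any other piece, take portals of radius $r$ and size $b^{a_1r}$ for the list of its parent piece. Name the portal set of the image of its top node, and use the vertices of $U_\tau$ that these portals $r$-reach.

If the parent piece has weight $r'$, the last step involves $b^{O(\theta(r'))}$ choices.

Given its list, a final piece of weight $r$ has $b^{O(r+\theta(r))}$ possible traces by Lemma 9. For a single atom, apply that lemma to the subtree of the child and use $(*_{j+1})$. For the other final pieces, apply it to the paths from the top node to the leaves in the piece, and use also the bound for light trees.

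Let $\rho'=\max(1,\rho-1)$. The whole tree and all pieces that are split have weight at least $\rho'$, and $\log(4t/\rho')=O(2^j)$. The pieces that are split and have weight in $[r,3r/2)$ share no atom. So the base $b$ logarithm of the number of traces is
$$O\Big(w(T)\sum_{r=\rho'(3/2)^i,\ i\ge0}\frac{\theta(r)}r\Big)=O(4^jw(T)).$$
For large $A$ this is at most $w_j(T)$, which proves $(*_j)$.

Whether a partial trace extends to an embedding can be tested by dynamic programming on the tree. So traces can be enumerated in lexicographic order with polynomial delay and space. Each maximal family has at most $n$ members, and can therefore be found in polynomial time. Treating the light trees one at a time gives the stated complexity. □

*Proof of* Theorem 8: Let $\overline S=U_t$, and assume that $Z\ne\emptyset$. The *level* of a node $u$ is the least $i$ with $x(u)\in U_i$, or $\infty$ if there is none. The level of a strand is the least level of its nodes.

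For a strand $\sigma$ reachable from $Z$, consider the paths of strands that start at a strand meeting $Z$ and end at $\sigma$. We maximize the least level of a strand before $\sigma$; the trivial path has value $\infty$. The usual algorithm for widest paths gives a forest that contains an optimal path for every $\sigma$. Lift it to $Q$, including all edges of its strands, and root each tree at a node of $Z$. All subtrees of this forest are proper. Let $\psi(u)$ be the least level on the path from the root to $u$, including $u$.

For $\tau\in\{1,\dots,t\}$, let $Y$ consist of the first nodes of level at most $\tau$ on the paths from the roots. Consider a walk from $Z$ to $x^{-1}(S)$, and its first strand $\sigma$ of level at most $\tau$. By optimality, the forest reaches $\sigma$ through strands of level greater than $\tau$. So $\sigma$ meets $Y$, as required.

The paths from the roots to $Y$ form at most $|Z|$ trees. Give an inner node $u$ the least rank $j$ with $\psi(u)>\tau+d_j$. Then $x$ is a $\tau$-embedding of each nontrivial tree. The function $\psi$ does not depend on $\tau$. So for random $\tau$, a given node is inner and has rank $j\ge1$ with probability at most $d_{j-1}/t\le2^{-2^{j-1}}$. Its weight $w_0$ is then $2^{O(j^2)}$. Hence for some $\tau$, the total weight of the trees is $O(|V(Q)|)$.

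Describe this $\tau$, the trees and their ranks. By $(*_0)$ and Lemma 9, the $\tau$-embeddings of a tree $T$ have $b^{O(w_0(T)+t)}$ traces in total. We give the index of the correct one in lexicographic order. A tree with a single node costs $O(t)$. □

## 5 Constructing balanced separators

Let $\kappa=|V(Q)|$. A node set is *large* if it is connected, is a union of strands, and has more than $\kappa/2$ nodes. This section is devoted to the following theorem.

**Theorem 11** *Let $t\ge\kappa$ and $\|S\|\le b^t$. For every solution $x$, a set $Y$ can be revealed at cost $O(t)$ such that every large set that avoids $Y$ also avoids $x^{-1}(S)$.*

We describe a procedure that knows $x$ and produces the description. The set $Y$ consists of all nodes that it reveals. The procedure repeatedly replaces $S$ by a list of smaller width, until all listed nodes can be revealed directly.

**Parameters and state** Let $t_0=t$, $t_{j+1}=\lfloor(1-\gamma/10)t_j\rfloor$ and $r_j=\lfloor\delta t_j\rfloor$, for a small constant $\delta>0$. Round $j$ is carried out as long as $t_j$ exceeds a sufficiently large constant, which is chosen after $\delta$.

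For $E\subseteq V(\Gamma)$, let $E^{[j]}$ be the union of $E$ and all its portals for radius $r_j$ and $m=b^{a_1r_j}$. Let $\operatorname{env}_j(E)$ be the result of applying this operation for round $j$ and then for all later rounds. Since
$$\sum_{i\ge j}r_i\log(4t_j/r_i)=O(\delta\log(1/\delta))\,t_j,$$
Lemma 6 shows for small $\delta$ that
$$\|E\|\le b^{t_j}\quad\Longrightarrow\quad\|\operatorname{env}_j(E)\|\le b^{2t_j}.\tag{1}$$

Every node is *alive*, *removed* or *dead*. Initially all nodes are alive, and only alive nodes change their state. A *port* is an alive node with a dead neighbor. A node is *present* if it is alive, or if it is removed and has an alive neighbor. The decoder will not know these states.

We also maintain sets $L,M,E\subseteq V(\Gamma)$, initially $L=S$ and $M=E=\emptyset$. The list $L$ indicates the nodes that still have to be cut off. The list $M$ contains the images of all removed nodes that are present. The set $E$ restricts where hubs for $M$ may lie. At the start of round $j$ we will have
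$$\|L\|\le b^{4t_j},\qquad\|M\|\le b^{t_j},\qquad M\subseteq E.\tag{2}$$

In round $j$, a *hub set* for a list $\Lambda$ is a set $H$ such that every $r_j$-ball of $\Gamma-H$ with center in $\Lambda$ contains at most $b^{-\gamma t_j}\|\Lambda\|$ vertices of $\Lambda$. Corollary 5(1) gives one of width at most $b^{t_j/4}$.

**Two operations** To *guard* against a set $\Lambda$, consider every port whose strand has a node mapped into $\Lambda$, and reveal one such node.

To *refine* a list $\Lambda\in\{L,M\}$ with a hub set $H$, we do the following.

1. Remove all alive nodes that are mapped into $H$, and add $H$ to $M$.
2. Repeat this step as long as possible. Choose a nonempty connected set $B$ of at most $\kappa/2$ alive nodes, with at most $|B|/t_j$ edges to other alive nodes. Let $Z$ be the set of nodes of $B$ that have an alive or dead neighbor outside $B$. In the restriction to $B$ and its removed neighbors, seal $Z$ against $L\cup M$. Then declare the nodes of $B$ dead.
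3. Choose a smallest *net*: a set of alive nodes that every alive node can reach by an alive path of length at most $r_j/3$. Assign every present node mapped into $\Lambda\setminus H$ to a net node, using such a path, preceded by one edge if the node is removed. From each nonempty group reveal one node $y$. Replace $\Lambda$ by the union of $H$ and the vertices of $\Lambda$ in the $r_j$-balls of $\Gamma-H$ around these $x(y)$.

Two nodes in one group are joined by a walk of length at most $r_j$ whose image avoids $H$. So present nodes mapped into $\Lambda$ keep this property. Only $2^{O(r_j)}$ revealed nodes affect a given class. So if $\Lambda$ originally has width $N$, its new width is at most
$$\|H\|+b^{-\gamma t_j/2}N.\tag{3}$$

**One round** Round $j$ has two stages.

In the *first stage*, compute a hub set $H_0$ for $M$. Let $H$ be the union of the portal sets $F(v)$, $v\in H_0$, from the definition of $E^{[j]}$. Since $M\subseteq E$, a walk of length at most $r_j$ that meets $H_0$ and ends in $M$ also meets $H$. So $H$ is a hub set for $M$, of width at most $b^{t_j/2}$. Replace $E$ by $E^{[j]}$, guard against $H$, and refine $M$ with $H$.

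In the *second stage*, compute a hub set $H$ for $L$. By (3), $\|M\cup H\|\le b^{t_{j+1}}$. Let $E^*=\operatorname{env}_{j+1}(M\cup H)$. By (1), Theorem 8 gives a set $\overline{E^*}$ of width at most $b^{4t_{j+1}}$. Guard against $\overline{E^*}$. Then test whether there is a large set $K$ that contains

- no node revealed so far,
- no removed node, and
- no alive node mapped into $\overline{E^*}$.

If the test succeeds, set $E=M\cup H$ and refine $L$ with $H$. If it fails, set $L=\overline{E^*}$. In both cases (2) holds for the next round.

**Final step** After the last round, reveal all alive nodes mapped into $L$. If some test succeeded, consider the last one, with its sets $K$ and $E^*$. Let $Z^*$ consist of the ports at that moment and one node of $K$. Seal $Z^*$ against $E^*$ in the whole instance.

A single net may cost $\Theta(\kappa)$, and there are about $\log t$ rounds. The next lemma shows that the total is nevertheless linear.

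**Lemma 12** *Charge $t_j$ for each net node chosen in round $j$. The total charge is $O(t)$.*

*Proof:* Let $C_1\supseteq C_2\supseteq\cdots$ be the alive sets at the successive executions of Step 3, followed by the empty set. Let $s_i$ be the value of $t_j$ at execution $i$. Then $s_{i+2}\le(1-\gamma/10)s_i$.

Step 2 cannot be applied to $C_l$. So a ball in $Q[C_l]$ with $z\le\kappa/2$ nodes gains at least $\max(1,z/(3s_l))$ nodes when its radius increases by one. It follows that every $\varrho$-ball has at least $\min(\kappa/2,\varrho^2/(12s_l))$ nodes.

Fix $i$. For $l\ge i$ let $\varrho_l=\varepsilon s_i^{3/4}s_l^{1/4}$, where the constant $\varepsilon$ is so small that $\sum_l2\varrho_l\le\delta s_i/6$. For every $l\ge i$, choose a maximal set of nodes of $C_l$ that have distance more than $2\varrho_l$, in $Q[C_l]$, from each other and from $C_{l+1}$. The union of these sets is a net of $C_i$. For each $l$, the $\varrho_l$-balls around the chosen nodes are disjoint and lie in $C_l\setminus C_{l+1}$. Since the procedure uses a smallest net, execution $i$ is charged at most
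$$\sum_{l\ge i}|C_l\setminus C_{l+1}|\cdot O\big(s_i/\kappa+\sqrt{s_l/s_i}\big).$$
Summing the geometric series over $i\le l$, and then over $l$, gives $O(t+\kappa)$. □

**Lemma 13** *The set $Y$ can be revealed at cost $O(t)$.*

*Proof:* Any $\nu$ nodes can be named with $O(\nu t_j+\kappa2^{-t_j}+1)$ digits: divide the nodes into groups of size $2^{t_j}$, and list positions group by group. Each round needs a bounded number of such batches, and the last two terms sum to $O(t)$. So we may count $O(t_j)$ for naming a node in round $j$. Naming its image in one of the current lists has the same cost.

The decoder can compute $L$, $M$, $E$ and all hub sets from the outcomes of the tests and the nodes revealed in Step 3. By Lemma 12 these cost $O(t)$.

When a set $B$ dies in round $j$, we describe $B$, its removed neighbors and $Z$ by one position and $O(|B|)$ further digits. Sealing costs $O(|B|+t_j|Z|)$. If $Z$ is empty, nothing is described. The sets $B$ are disjoint, so the terms $|B|$ sum to at most $\kappa$.

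Call the edges from $B$ to the other alive nodes *cut edges*. Every port, and every node of a set $Z$, is incident with a cut edge. A cut edge created in round $j$ causes cost $O(t_i)$ in each round $i\ge j$, for guarding and sealing. This includes the ports in $Z^*$, and sums to $O(t_j)$. As $B$ creates at most $|B|/t_j$ cut edges, these costs sum to $O(\kappa)$.

The remainder of the final step costs $O(\kappa+t)$, since $L$ then has width $b^{O(1)}$. □

**Lemma 14** *A large set $X$ that avoids $Y$ contains no removed node.*

*Proof:* Call a node *lost* if it is removed at any time. If no test succeeds, then $E$ stays empty and no node is lost. Otherwise consider the moment of the last successful test. The states of nodes and the sets $K$, $M$, $E^*$ refer to this moment.

Every node removed later is mapped into $E^*$, by the definition of env. So $K$ contains no lost node. Suppose that $X$ contains one. Since $X$ and $K$ intersect, $X$ contains a path from $K$ to a lost node $y$, with no other lost node on it. Let $u$ be the node before $y$.

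First suppose that $u$ or $y$ is alive. Then $x(y)\in E^*$: either $y$ is removed later, or it is present and $x(y)\in M$. Follow the path backwards from $y$, continue inside $K$ towards its chosen node, and stop at the first node of $Z^*$. All nodes of this walk, except possibly $y$, are alive. By the final sealing, the walk visits a strand with a revealed node $z$ mapped into $\overline{E^*}$. This strand is not in $X$. So it lies in $K$, and has an alive node and no removed node. By the choice of $K$, the node $z$ is dead. Hence the strand contains a port, and one of its nodes was revealed by guarding just before the test. This contradicts the choice of $K$.

Now suppose that $u$ is dead and $y$ is already removed. Let $u$ have died in the set $B$. If $y$ was alive at that time, then it was a port when it was removed. In that case guarding revealed a node of its strand, which is impossible for $y\in X$. So $y$ was a removed neighbor of $B$, with its image in the list $M$ of that time.

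Follow the path backwards from $u$, and continue inside $K$ if necessary, until it is about to leave $B$. This happens since $|K|>|B|$. We meet no lost node, so the last node in $B$ belonged to the set $Z$ for $B$. The sealing of $B$ therefore revealed a node on a strand of this walk from $Z$ to $y$. But these strands lie in $X\cup K$, a contradiction. □

*Proof of* Theorem 11: The cost is bounded in Lemma 13. Let $X$ be a large set that avoids $Y$. We show by downward induction that, at the start of every round, $X$ has no alive node mapped into $L$. After the last round this holds because all such nodes are revealed.

Suppose that $u\in X$ is such a node at the start of some round. By Lemma 14, no node of $X$ is ever removed. If $u$ dies in this round, in a set $B$, then $|X|>|B|$ gives a path in $X\cap B$ from $Z$ to $u$. Sealing reveals a node on a strand of this path, a contradiction. So $u$ stays alive.

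If the test of this round succeeds, then $u$ is still mapped into $L$ afterwards. If it fails, then $X$ does not qualify as $K$, so it has an alive node mapped into the new list $L=\overline{E^*}$. Both cases contradict the induction hypothesis. For the first round, the claim is the theorem. □

## 6 Summary of the algorithm

For a colored host $G$ and a pattern $P$, let $\mathrm{SUB}_{G,P}$ be the following monotone Boolean function. It has one variable for each vertex of $G$, and is true if the selected vertices contain a colored copy of $P$.

**Theorem 15** *Under the standing assumptions, the existence of a solution can be decided deterministically in time $b^{O(k)}n^{O(1)}$ and polynomial space. In the colored case, $\mathrm{SUB}_{G,P}$ has a monotone circuit of size $b^{O(k)}n^{O(1)}$.*

*Proof:* We give a recursive procedure. Its input is a connected union of strands $B$ and a set $D$ of vertices in the classes of $B$. It decides whether the restriction to $B$ has a solution inside $D$. If $D$ is empty, the answer is no. Otherwise let
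$$\kappa=|B|,\qquad\eta=\log_b|D|,\qquad t=\kappa+\lceil\sqrt{\kappa\eta}\,\rceil.$$
Apply Corollary 5(2) to $D$, with $r=\kappa$ and $\lambda=\mu=b^t$. Then $R=O(t)$. So we obtain a set $H$ of size $b^{O(t)}$, and $b^{O(t)}$ clusters of size at most $b^{\eta-t}$.

Run the decoder of Theorem 11, for $S=H$, on all strings of length $O(t)$. Extend each resulting assignment along its strands, and discard it unless it is a partial embedding inside $D$. Delete from $D$ the vertices that are incompatible with an assigned neighbor. Then treat each component of unassigned nodes separately:

- If it has at most $\kappa/2$ nodes, solve it recursively.
- Otherwise, try every cluster, and solve it recursively with $D$ restricted to that cluster.

Accept if all components succeed for some string.

Acceptance clearly implies that a solution exists. Conversely, given a solution, take its string from Theorem 11. A component with more than $\kappa/2$ nodes is large, so its image avoids $H$. This image is connected, and hence lies in one cluster. So the solution is found.

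A call makes $b^{O(t)}$ recursive calls. In each of them with nonempty $D$, the potential $\kappa+\eta+\sqrt{\kappa\eta}$ has decreased by at least $t/4$, because either $\kappa$ is halved or $\eta$ decreases by $t$. We start with the components of $Q$, where the potential is $O(k)$. So there are $b^{O(k)}$ calls, and the recursion has depth $O(k)$. This gives the time and space bounds.

For the circuit, turn choices into OR gates. Take the AND over the components and over the variables of the assigned vertices. The argument above finds every solution, so this circuit computes $\mathrm{SUB}_{G,P}$. □

## 7 A matching lower bound

A *growth function* is a time-constructible function $g:\mathbb N\to\mathbb N$ for which $g(k)/k$ is nondecreasing and at least 1. Note that $c\,g(k)\le g(ck)$ for integers $c\ge1$. We use the following form of FPT $\ne$ W[1].

**Clique Assumption** For every $d$ there is an $m$ such that, for all sufficiently large $\nu$, no circuit of size $\nu^d$ decides whether a graph on $\nu$ vertices has an $m$-clique.

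It is stated for circuits and for all large $\nu$ because an arbitrary class may contain its hard graphs only at rare sizes, and they may be hard to construct. For monotone circuits the statement is a theorem: for fixed $m$, Alon and Boppana [1] proved the lower bound $\Omega((\nu/\log\nu)^m)$.

The first lemma allows us to reduce the breadth of a pointer tree.

**Lemma 16** *Consider a loose pointer tree of size at most $s$ in any graph $G$, and let $q=\omega_{4s}(G)+3$. For every nonempty $S\subseteq V(G)$ there are at most $|S|^{10}$ sets of size at most $(sq)^{25}$, such that every trace inside $S$ lies inside one of them.*

*Proof:* Suppose that $|S|>(sq)^{25}$. Apply Lemma 4 to $S$, with $r=2s$ and $\lambda=2|S|^{0.1}$. Let $S_H$ be the set of leaf images obtained by following pointers from a hub, placed at any node. Then $|S_H|\le s^2|H|\le|S|^{0.9}/2$.

In a copy of the tree, the leaves whose path from the root meets $H$ lie in $S_H$. The other leaves lie in the $2s$-ball of $G-H$ around any one of them. So every trace inside $S$ lies in one of $|S|$ sets of size at most $|S|^{0.9}$. Iterate, and use $\sum_{i\ge0}0.9^i=10$. □

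**Lemma 17** *Let $\mathcal C$ be closed under subgraphs. Suppose that $\mathrm{SUB}_{G,P}$ has monotone circuits of size $2^{g(O(k))}n^{O(1)}$ for $G\in\mathcal C$. Alternatively, suppose that the Clique Assumption holds and that Colored Subgraph Isomorphism on $\mathcal C$ can be solved in this time. Then there are integers $\ell\ge100$ and $c_1$ such that no graph in $\mathcal C$ has a pointer tree, of any size $s$, with the following properties for an integer $h\ge g(c_1s)$.*

- *Its leaves are divided into $\ell$ possibly empty blocks, and the traces have at most $2^h$ restrictions to each block.*
- *It has at least $2^{\ell h/6}$ traces.*

*Proof:* Let $d\ge1$ be the exponent of $n$ in the hypothesis. We choose $m$ large in terms of $d$, put $\ell=100m$, and then choose $c_1$ large. Suppose that such a pointer tree exists.

Encode the restrictions to each block by $h$ bits. By the Sauer–Shelah lemma, a set of binary strings of length $z$ that shatters no set of at least $z/50$ coordinates has at most $\sum_{i\le z/50}\binom zi<2^{z/6}$ elements. So the traces shatter at least $\ell h/50$ coordinates. At least $m$ blocks, say the first $m$, each contain at least $h/100$ of these. Let $\nu=2^{\lceil h/100\rceil}$. We obtain for every trace $m$ *labels* in $\{1,\dots,\nu\}$. Label $i$ depends only on block $i$, and all $\nu^m$ combinations occur.

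For each pair $\{i,j\}\subseteq\{1,\dots,m\}$, and each restriction of a trace to blocks $i$ and $j$, select one copy of the tree that realizes it. Let $G'\in\mathcal C$ be the union of the selected copies. It has at most $m^2s4^h\le\nu^{201}$ vertices, and all its edges are pointers.

A *scheme* assigns to each tree node $u$ a partition of the set of pairs. For a leaf in block $i\le m$, all pairs containing $i$ must lie in one part. The pattern of a scheme has a vertex $(u,\Pi)$ for every part $\Pi$ at $u$. It joins $(u,\Pi)$ to $(u',\Pi')$ if $uu'$ is a tree edge and $\Pi\cap\Pi'\ne\emptyset$. Its size is at most $2m^2s$. We color each vertex of $G'$ in $W_u$ with some $(u,\Pi)$.

Let an input graph on $\{1,\dots,\nu\}$ be given. Keep a root vertex colored with the part $\Pi$ only if, for all $\{i,j\}\in\Pi$, its labels $i$ and $j$ are adjacent in the input graph. Keep all other vertices.

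A colored copy of the pattern contains, for every pair, a copy of the tree that follows the pointers. The copies for the pairs containing $i$ agree on block $i$. So their labels form an $m$-clique.

Conversely, take a trace whose labels form a clique. For each pair, take the selected copy that agrees with it on the two blocks. At each node, put two pairs in the same part if their copies coincide there. This is a scheme, and the union of these copies is a copy of its pattern. A random coloring is correct on this union with probability at least $m^{-2m^2s}$.

There are $2^{O_m(s)}$ schemes. By a union bound over the $\nu^m$ possible cliques, $2^{O_m(s)}\log\nu$ fixed colorings for each scheme suffice. For large $c_1$, this gives at most $\nu$ instances, each with $2^{g(O(k))}\le\nu$. Hence $m$-Clique on $\nu$ vertices has a circuit of size $\nu^{O(d)}$, with an exponent independent of $m$. Under the first hypothesis this circuit is monotone. Since $\nu\ge2^{c_1/100}$, this is a contradiction. □

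We can now state and prove the characterization.

**Theorem 18** *Let $\mathcal C$ be a graph class closed under subgraphs, and let $g$ be a growth function. Consider the following statements.*

- **(a)** *For some integer $c$, every pointer tree of size $s$ and breadth $N$ in a graph of $\mathcal C$ has at most $2^{g(cs)}N^c$ traces.*
- **(b)** *Colored Subgraph Isomorphism with hosts from $\mathcal C$ can be solved in time $2^{g(O(k))}n^{O(1)}$.*
- **(c)** *The functions $\mathrm{SUB}_{G,P}$ with $G\in\mathcal C$ have monotone circuits of size $2^{g(O(k))}n^{O(1)}$.*

*Statements (a) and (c) are equivalent. They imply (b), with a deterministic algorithm that uses polynomial space. Under the Clique Assumption all three are equivalent.*

*Proof:* Assume (a). Let $b$ be the least integer that is at least $16$ and at least $\min\{n,\max(2^{g(ck)/k},n^{1/k})\}$. Every pointer tree in $G$ has at most $n$ traces. Hence it has at most $b^sN^c$ traces: if $b<n$, use (a) for $s\le k$, and $n\le b^k$ for $s>k$. The color classes are disjoint, so (A2) holds. Lemma 2 with $d=c+1$ gives $\omega_r(G)\le b^{O(r)}$, which is (A1) for a larger constant. Since $b^k\le2^{O(g(ck))}n$, Theorem 15 gives (b) and (c).

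For the converse, take $\ell$ and $c_1$ from Lemma 17. First we bound $\omega_r$. Apply Lemma 2 with $d=\ell$ and $N=2^h$, where $h=g(c'r)$ for a large constant $c'$. With single leaves as blocks, the resulting pointer tree would contradict Lemma 17. So $\omega_r(G)\le2^{g(O(r))}$ for all $G\in\mathcal C$. We can therefore choose $c_2\ge c_1$ such that the sets in Lemma 16 have size at most $2^{g(c_2s)}$.

Let $2^{\sigma(s)}$ be the largest number of traces of a pointer tree in $\mathcal C$ of size $s$ and breadth at most $2^{g(c_2s)}$, or 1 if that is larger. By Lemma 16, every pointer tree of size $s$ and breadth $N$ has at most $2^{\sigma(s)}(sN)^{10}$ traces. So it suffices to show that $\sigma(s)\le20\ell\,g(c_2s)$.

Take a counterexample with minimum $s$, and write $z=g(c_2s)$. Trivially $\sigma(s)\le sz$, so $s>20\ell$. Every tree with at least two edges splits into two edge-disjoint subtrees, each with at least a third of the edges. Repeating this, we split our tree into at most $\ell$ subtrees with at most $4s/\ell$ nodes each. They divide the leaves into blocks.

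The restrictions of the traces to a block are traces of a pointer tree of size at most $4s/\ell$ and breadth at most $2^z$. By minimality of $s$, the logarithm of their number is at most
$$20\ell\cdot\frac{4z}{\ell}+10\log s+10z\le100z.$$
With $h=100z$, the whole tree has more than $2^{\ell h/5}$ traces. This contradicts Lemma 17. □

## 8 Extensions and applications

**Uncolored patterns** Call a class *tame* if its loose pointer trees have $2^{O(s)}N^{O(1)}$ traces. Equivalently, $2^{O(s)}|S|^{O(1)}$ traces lie inside any set $S$.

**Theorem 19** *On every tame class, Subgraph Isomorphism can be solved deterministically in time $2^{O(k)}n^{O(1)}$ and polynomial space.*

*Proof:* Take $X_p=V(G)$ for all $p$. The standing assumptions follow as in Theorem 18. To make the homomorphism injective we use color coding [2]. By [29], there are colorings of $V(G)$ with $|V(P)|$ colors such that every set of $|V(P)|$ vertices receives distinct colors in one of them. Each is specified by $O(k+\log\log n)$ bits and can be evaluated in polynomial time. We try them one at a time.

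The procedure of Theorem 15 now also receives a set of colors, each of which must be used by exactly one strand. The colors left after an assignment have to be distributed over the components. Order the components, and choose one such that those before it, and those after it, each have at most half of the total size. Try all divisions of the colors among these three groups, and continue recursively with the two outer groups. This takes polynomial space, and multiplies the number of calls by $2^{O(\kappa)}\le b^{O(t)}$. The analysis is unchanged. □

**Proposition 20** *The following classes are tame.*

1. *Classes with $\omega_r\le f(r)$ for a nondecreasing $f$ with $\sum_r\log f(r)/r^2<\infty$. These include proper minor-closed classes and classes of polynomial expansion.*
2. *Classes of bounded sparse twin-width. These include classes of bounded stack or queue number [6].*
3. *Classes that exclude a topological minor.*

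*Proof:* For the first statement, confine the trace to a small set by Lemma 16. Split the tree into two subtrees, each with at most $2/3$ of the edges. Confine the two parts of the trace in the same way, and continue down to single edges. Splitting a subtree with $r$ edges multiplies the count by $(rf(8r))^{O(1)}$. The subtrees with between $r$ and $3r/2$ edges, excluding the upper end, are edge-disjoint. So the product of these factors is $2^{O(s)}$, by convergence of the series.

For the second statement, the graphs have vertex orders whose adjacency matrices exclude a fixed grid minor [6]. The Marcus–Tardos theorem [20] then gives an integer $d$ with the following property. For any two partitions of the order into $m$ intervals each, fewer than $dm$ pairs of intervals contain equal or adjacent vertices.

Extend all pointers by the identity. We give each tree node a partition into intervals. A leaf gets at most $2|S|+1$ intervals, with the elements of $S$ as singletons. If a node $u$ has $m$ intervals, cut the order greedily into maximal intervals whose image under $f_u$ meets at most $d$ of them. All but the last meet exactly $d$, so there are at most $m$ new intervals. An inner node gets the common refinement of the partitions obtained from its children. The root then has at most $s(2|S|+1)$ intervals, and the interval of a node leaves $d$ choices for the interval of each child. So there are at most $s(2|S|+1)d^s$ traces inside $S$.

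For the third statement, we use the following observation. After enlarging $S$, we may cut every copy at its first nodes in $S$. There are at most $2^s$ choices for these nodes, and their images determine the trace. So we may assume that inner nodes avoid $S$, and that the root is inner.

By Grohe and Marx [19], for some constant $d$ the graphs have tree decompositions of adhesion at most $d$, in which every torso either excludes $K_d$ as a minor or has at most $d$ vertices of degree greater than $d$. Torsos of the first kind are tame by the first statement. For the second kind, add the vertices of large degree to $S$. If all leaves are among them, there are at most $d^s$ traces. Otherwise, the image of one leaf of small degree leaves at most $(d+1)^s$ choices for the whole copy. So these torsos are tame too.

For each vertex of $S$, mark a bag that contains it, and close the marked bags under lowest common ancestors. Cut every edge of the decomposition tree that leaves a marked bag towards another marked bag, and add its adhesion set to $S$. This enlarges $S$ by a constant factor. Each remaining part of the decomposition contains one marked bag, or contains none and borders two cut edges. The inner nodes of a copy lie in one part. If that part has no marked bag, the leaves lie in two adhesion sets, which allows $O(|S|)(2d)^s$ traces.

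Otherwise all leaves lie in the marked bag. Fix this bag and the set $I$ of nodes mapped into it. The image of a node of $I$ is a function of the image of its nearest proper ancestor in $I$, and the two are equal or adjacent in the torso. The nodes of $I$ without such an ancestor have at most $d$ images, since they consist of the root alone or are mapped into one adhesion set. Fix which of them coincide, and give each such group a common root with identity pointers. We obtain at most $d$ loose pointer trees in the torso, whose traces determine the original trace. We have fixed one of $2^{O(s)}|S|$ possibilities, so the class is tame. □

Theorem 19 and the third statement answer the question of Carbonnel [10].

**Exponential expansion is not enough** For $1\le p<2^J$, let $e(p)$ be the largest power of two that divides $p$, and take a set $S_p$ of $2^{e(p)}$ vertices. For every element of $\prod_pS_p$, add a path on $2^J-1$ new vertices whose $p$th vertex is adjacent to the chosen vertex of $S_p$. This graph is a pointer tree of size less than $2^{J+1}$ and breadth $2^{2^{J-1}}$, with $2^{J2^{J-1}}$ traces. So the subgraphs of these graphs violate (a) for $g(k)=k$.

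Order the sets $S_p$ by increasing $e(p)$, and put the new vertices last. Consider a path of length at most $r$ from $v\in S_p$, through later vertices, to an earlier vertex in $S_{p'}$. Then $|p-p'|\le r$. Also $e(p')\le r$, because distinct positions differ by at least the smaller of their values $e$, and for $p=p'$ the path must pass through another set $S_{p''}$. A new vertex reaches only $O(r)$ earlier vertices in this way. So the strong $r$-coloring number is $2^{O(r)}$, and therefore the density of depth $r$ minors is $2^{O(r)}$ as well [17]. Cubic graphs satisfy the same density bound, and they are tame.

**Counting and open problems** Colored Subgraph Isomorphism reduces to counting uncolored copies of $P$. Delete the edges between colors that are not adjacent in $P$, and apply inclusion–exclusion over the color classes. So under the Clique Assumption, condition (a) is also necessary for solving the counting problem of [7] in time $2^{g(O(k))}n^{O(1)}$.

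We do not obtain a matching algorithm for counting, or a characterization for the uncolored decision problem. The exponent of $n$ in our algorithm is a large constant that depends on the class. It remains open which classes admit the running time $2^{O(k)}n$ that is known for surfaces.
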